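\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\sfB}{\mathsf B}
\newcommand{\sfS}{\mathsf S}
\newcommand{\sfQ}{\mathsf Q}
\newcommand{\sfO}{\mathsf O}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wired}{\overset{+}{\longleftrightarrow}}

\title{A short proof of sharpness for Voronoi percolation in $\bbR^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Duminil-Copin, Raoufi and Tassion that, for Voronoi percolation on $\bbR^d$,
\begin{itemize}
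\item below $p_c$, the probability that $0$ is connected to distance $n$ is exponentially small in $n$;
\item above $p_c$, the probability that $0$ is connected to infinity is at least $c(p-p_c)$.
\end{itemize}
Both statements follow from the inequality $a_{2n}(1-a_n)\le a_na_n'$, where $a_n$ is a one-arm probability with wired boundary conditions. The only outside result used is the FKG inequality.
\end{abstract}

\section{Introduction}

\paragraph{Motivation.}
In Voronoi percolation, each cell of a Poisson--Voronoi tessellation is black with probability $p$ and white otherwise. Cells can be arbitrarily large, so the model has no finite range of dependence, and proving that its phase transition is sharp is harder than on a lattice. Bollob\'as and Riordan \cite{BR06} did so in the plane, and Duminil-Copin, Raoufi and Tassion \cite{DRT19a} in every dimension. This note shows that, with suitable boundary conditions, sharpness comes from an exact inequality in finite volume, whose proof needs no estimate on the size of cells.

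\bigbreak
Fix $d\ge2$. Let $\|\cdot\|$ be the Euclidean norm and $\dist$ the associated distance, with $\dist(y,\emptyset)=\infty$. Write $\sfB_r$ and $\sfS_r$ for the closed ball and the sphere of radius $r$ centered at $0$. Under $\bbP_p$, the configuration $\eta=(\eta^b,\eta^w)$ consists of two independent Poisson processes on $\bbR^d$, of intensities $p$ and $1-p$. Their points are the black and the white \emph{nuclei}. A point $y\in\bbR^d$ is \emph{black} if it lies in the Voronoi cell of a black nucleus, that is, if
\[
\dist(y,\eta^b)\le\dist(y,\eta^w).
\]
We write $X\longleftrightarrow Y$ if a continuous path of black points joins $X$ to $Y$. For real $r>0$, put $\theta_r(p):=\bbP_p[0\longleftrightarrow\sfS_r]$. The limit $\theta(p):=\lim_{r\to\infty}\theta_r(p)$ is the probability that $0$ lies in an unbounded black component, and $p_c:=\inf\{p:\theta(p)>0\}$.

\begin{theorem}[\cite{DRT19a}]\label{thm:main}
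Let $d\ge2$. For every $p<p_c$ there is $c_p>0$ such that
\[
\theta_n(p)\le\exp(-c_pn)\qquad\text{for all }n\ge1.
\]
Moreover, there is $c>0$ such that $\theta(p)\ge c(p-p_c)$ for all $p>p_c$.
\end{theorem}

The classical proofs for Bernoulli percolation \cite{Men86,AB87,DT16} use independence properties that Voronoi percolation lacks, and Vanneuville's coupling proofs \cite{Van22,Van23} are also written for the Bernoulli model only. The proof in \cite{DRT19a} applies the OSSS inequality \cite{OSSS} to $n$ exploration algorithms on a grid of mesh $\varepsilon$. It bounds their revealments through tail estimates on the cells, compares influences with pivotal points as $\varepsilon\to0$, and averages over the algorithms. The outcome is the inequality $\theta_n'\ge cn\theta_n/\sum_{k<n}\theta_k$, which then needs a separate analysis in each phase. The same scheme is followed in hyperbolic space in \cite{LL21}, and for other dependent models as recently as \cite{HM26}. Last, Peccati and Yogeshwaran \cite{LPY21} avoid the discretization by developing a theory of continuous-time decision trees.

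We replace $\theta_n$ by a more convenient quantity. Set
\[
\sfQ_0:=[-\tfrac12,\tfrac12]^d\qquad\text{and}\qquad\sfO_n:=\{y\in\bbR^d:\|y\|_\infty\ge n-\tfrac12\}.
\]
Declare \emph{every point} of $\sfQ_0\cup\sfO_n$ to be an additional black nucleus, and let $a_n(p)$ be the probability that a black path joins $\sfQ_0$ to $\sfO_n$ in the resulting coloring. We will show that for all $n\ge1$ and $p\in(0,1)$,
\begin{equation}\label{eq:main}
a_{2n}(p)\,\big(1-a_n(p)\big)\le a_n(p)\,a_n'(p).
\end{equation}
Integrating \eqref{eq:main} shows that doubling the scale squares the probability, at the price of a small decrease in $p$. Iteration gives the following lemma, which yields both parts of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:iteration}
Let $a_n:(0,1)\to[0,1]$, $n\ge1$, be $C^1$ functions that are non-decreasing in $p$, non-increasing in $n$, and satisfy \eqref{eq:main}. Let $0<q<p<1$ and $m\ge1$ be such that
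\[
\rho:=\frac{4a_m(p)}{p-q}<1.
\]
Then $a_n(q)\le\rho^{\,n/(2m)}$ for all $n\ge m$.
\end{lemma}

The proof of \eqref{eq:main} is an induction on a finite set of unit cubes. It involves no pivotal points, no limit of discretizations and no averaging over algorithms. It does keep the central idea of \cite{DRT19a,DRT19b}: Lemma~\ref{lem:cov} below, which we prove from scratch, is a two-function OSSS inequality in the covariance form of \cite{DRT19b}. Proving the OSSS inequality by induction is an idea of Lee \cite{Lee10}. Hutchcroft \cite{Hut20} used the two-function version in percolation, and the way FKG enters the induction is a classical device, see \cite[Section~2.5]{Gri99}. For Bernoulli percolation, an inequality of the shape \eqref{eq:main} is implicit in \cite{DT16}, and a criterion like Lemma~\ref{lem:iteration} is obtained by coupling in \cite{Van22}. What is new here, to our knowledge, is the use of whole cubes as black nuclei, which removes the effect of long-range dependence (Lemma~\ref{lem:geom}), and the resulting route to Theorem~\ref{thm:main} through \eqref{eq:main}.

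Section~\ref{sec:prelim} collects the preliminaries. Theorem~\ref{thm:main} and \eqref{eq:main} are proved in Section~\ref{sec:proof}, and Lemma~\ref{lem:iteration} in Section~\ref{sec:iteration}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Monotone functions and the FKG inequality}

A function of $\eta$ is \emph{increasing} if adding black nuclei and removing white nuclei cannot decrease it. An event is increasing if its indicator is. By the usual coupling, the probability of an increasing event is non-decreasing in $p$. The FKG inequality for Poisson processes \cite[Theorem~20.4]{LP17} says that
\begin{equation}\label{eq:FKG}\tag{FKG}
\bbE_p[fg]\ge\bbE_p[f]\,\bbE_p[g]
\end{equation}
for all square-integrable increasing functions $f$ and $g$.

\subsection{A derivative formula}

Let $p\in(0,1)$. For $x\in\bbZ^d$, set $\sfQ_x:=x+\sfQ_0$, and let $\eta_x=(\eta_x^b,\eta_x^w)$ be the restriction of $\eta$ to $x+[-\frac12,\frac12)^d$. The \emph{coordinates} $\eta_x$ are independent. The variable
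\[
W_x:=\frac{|\eta_x^b|}{p}-\frac{|\eta_x^w|}{1-p}
\]
is increasing and has mean zero.

Let $\Lambda\subset\bbZ^d$ be finite. The law of $(\eta_x)_{x\in\Lambda}$ under $\bbP_p$ has density $\prod_{x\in\Lambda}(2p)^{|\eta_x^b|}(2-2p)^{|\eta_x^w|}$ with respect to its law under $\bbP_{1/2}$. Since Poisson variables have all exponential moments, we may differentiate under the expectation. Thus, for an event $A$ depending only on $(\eta_x)_{x\in\Lambda}$, the map $p\mapsto\bbP_p[A]$ is $C^1$ and
\begin{equation}\label{eq:derivative}
\frac{\mathrm d}{\mathrm dp}\bbP_p[A]=\sum_{x\in\Lambda}\bbE_p[\mathbf 1_AW_x].
\end{equation}

\subsection{Wired connections}

For a closed set $K\subset\bbR^d$, call a point $y$ \emph{$K$-black} if
\[
\dist(y,\eta^b\cup K)\le\dist(y,\eta^w).
\]
The set of $K$-black points has two properties.
\begin{itemize}
\item[(a)] It is increasing in $\eta$ and in $K$.
\item[(b)] It does not depend on the nuclei that lie in $K$. Indeed, such a nucleus is never strictly closer to $y$ than $K$ is.
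\end{itemize}
Write $K\wired L$ if a path of $(K\cup L)$-black points joins $K$ to $L$. By (a), this event is increasing in $\eta$, $K$ and $L$. With this notation,
\[
a_n(p)=\bbP_p[A_n],\qquad\text{where }A_n:=\{\sfQ_0\wired\sfO_n\}.
\]
The events $A_n$ decrease with $n$. By (b), $A_n$ depends only on the coordinates indexed by $\Lambda_n:=\{x\in\bbZ^d:\|x\|_\infty<n\}$. Hence the functions $a_n$ have the regularity and monotonicity required in Lemma~\ref{lem:iteration}.

\begin{lemma}\label{lem:compare}
There is a non-decreasing function $\kappa:(0,1)\to(0,1]$ such that for $p\in(0,1)$ and $n\ge1$,
\[
\theta_{n\sqrt d}(p)\le a_n(p)\qquad\text{and}\qquad\kappa(p)\lim_{m\to\infty}a_m(p)\le\theta(p).
\]
\end{lemma}

\begin{proof}
The first bound holds because $\sfS_{n\sqrt d}\subset\sfO_n$. For the second, put $r:=\sqrt d$, so that $\sfQ_0\subset\sfB_r$. Let $E$ be the event that $\sfB_{3r}$ contains no white nucleus and that every point of $\sfB_{2r}$ is within distance $r$ of a black nucleus. It is increasing, and $\kappa(p):=\bbP_p[E]>0$.

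Let $m\ge4r$. On $E$, the ball $\sfB_{2r}$ is black, and every $y$ with $2r\le\|y\|\le m/2$ satisfies
\[
\dist(y,\eta^b)\le\|y\|-r\le\dist(y,\sfQ_0\cup\sfO_m).
\]
So every $(\sfQ_0\cup\sfO_m)$-black point of $\sfB_{m/2}$ is black, and $E\cap A_m\subset\{0\longleftrightarrow\sfS_{m/2}\}$. By \eqref{eq:FKG}, $\kappa(p)a_m(p)\le\theta_{m/2}(p)$. Let $m\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first deduce the theorem from \eqref{eq:main}. Parameters equal to $0$ or $1$ cause no difficulty, since $\theta_n(0)=0$ and $\theta(1)=1$.

Let $0<q<p_c$ and choose $p\in(q,p_c)$. By Lemma~\ref{lem:compare}, $a_m(p)\to0$, so Lemma~\ref{lem:iteration} applies for $m$ large. Therefore $a_n(q)$ decays exponentially, and so does $\theta_n(q)$ by Lemma~\ref{lem:compare}. Since also $\theta_n(q)\le\bbP_q[0\text{ is black}]=q<1$, there is $c_q>0$ with $\theta_n(q)\le\exp(-c_qn)$ for all $n\ge1$.

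Now let $p_c<q<p<1$. Then $a_n(q)\ge\theta(q)>0$ for all $n$, so Lemma~\ref{lem:iteration} forces $4a_m(p)\ge p-q$ for every $m$. Letting $m\to\infty$ and $q\downarrow p_c$, and using Lemma~\ref{lem:compare}, we obtain
\[
\theta(p)\ge\tfrac14\kappa(p_c)\,(p-p_c).
\]
Here we used the standard fact that $p_c>0$. Remark~\ref{rem:pc} gives a proof.

\bigbreak
It remains to prove \eqref{eq:main}. Fix $n\ge1$ and $p\in(0,1)$. For $x\in\Lambda_{2n}$, let $g_x$ be the indicator of $\{\sfQ_x\wired\sfO_{2n}\}$. For $U\subset\Lambda_{2n}$, let $\bbE_U$ denote integration over $\eta_U:=(\eta_x)_{x\in U}$, the other coordinates being fixed.

\begin{lemma}\label{lem:cov}
Let $U\subset\Lambda_{2n}$, and let $f$ be a bounded increasing function of $\eta_U$ with mean zero. For every value of the other coordinates,
\begin{equation}\label{eq:cov}
\bbE_U[fg_0]\le\sum_{x\in U}\bbE_U[g_x]\;\bbE_p[fW_x].
\end{equation}
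\end{lemma}

Apply this with $U=\Lambda_{2n}$ and $f=\mathbf 1_{A_n}-a_n$. Since $g_0=\mathbf 1_{A_{2n}}$ and $A_{2n}\subset A_n$, the left side is $a_{2n}(1-a_n)$. On the right side, the terms with $x\notin\Lambda_n$ vanish by independence. For $x\in\Lambda_n$ we have $\bbE_p[fW_x]\ge0$ by \eqref{eq:FKG}. We also have $\sfO_{2n}\subset x+\sfO_n$, so that $\bbE_p[g_x]\le a_n$ by monotonicity and translation invariance. Hence, by \eqref{eq:derivative},
\[
a_{2n}(1-a_n)\le a_n\sum_{x\in\Lambda_n}\bbE_p[fW_x]=a_na_n',
\]
which is \eqref{eq:main}.

Lemma~\ref{lem:cov} rests on a deterministic fact, proved after it.

\begin{lemma}\label{lem:geom}
Let $U\subset\Lambda_{2n}$ and fix the coordinates outside $U$. If $g_0$ is not constant as a function of $\eta_U$, then there is $u\in U$ such that $g_u=1$ for every value of $\eta_U$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cov}]
We argue by induction on $|U|$. Fix the coordinates outside $U$. The right side of \eqref{eq:cov} is non-negative by \eqref{eq:FKG}. If $g_0$ is constant in $\eta_U$, as it is when $U=\emptyset$, the left side is zero and we are done. Otherwise, take $u$ from Lemma~\ref{lem:geom}, and set $V:=U\setminus\{u\}$ and $\bar f:=\bbE_{\{u\}}[f]$. We bound the contributions of $f-\bar f$ and of $\bar f$ separately.

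Adding a black nucleus to $\eta_u$, or removing a white one, raises $W_u$ by at least $1$ and $g_0$ by at most $1$. So $W_u-g_0$ is an increasing function of $\eta_u$. The function $f-\bar f$ is increasing in $\eta_u$ as well, and $\bbE_{\{u\}}[f-\bar f]=0$. Applying \eqref{eq:FKG} to these two functions of $\eta_u$ gives
\[
\bbE_{\{u\}}[(f-\bar f)g_0]\le\bbE_{\{u\}}[(f-\bar f)W_u]=\bbE_{\{u\}}[fW_u].
\]
We integrate over $\eta_V$ and recall that $\bbE_U[g_u]=1$:
\begin{equation}\label{eq:first}
\bbE_U[(f-\bar f)g_0]\le\bbE_U[g_u]\;\bbE_p[fW_u].
\end{equation}

Next, $\bar f$ is a bounded increasing function of $\eta_V$ with mean zero, and $\bbE_p[\bar fW_x]=\bbE_p[fW_x]$ for $x\in V$. We apply the induction hypothesis to $V$ and $\bar f$ for each value of $\eta_u$, and then integrate over $\eta_u$:
\begin{equation}\label{eq:second}
\bbE_U[\bar fg_0]\le\sum_{x\in V}\bbE_U[g_x]\;\bbE_p[fW_x].
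\end{equation}
The sum of \eqref{eq:first} and \eqref{eq:second} is \eqref{eq:cov}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:geom}]
Write $\sfO:=\sfO_{2n}$. Let $D$ be the union of the cubes $\sfQ_x$ with $x\in U\cup\{0\}$, and let $F$ be the union of $\sfO$ and the fixed black nuclei. For some value of $\eta_U$, there is a $(\sfQ_0\cup\sfO)$-black path $\gamma$ from $\sfO$ to $\sfQ_0$. This path is $(D\cup\sfO)$-black by (a), and by (b) it remains so for \emph{every} value of $\eta_U$. In other words, whatever $\eta_U$ is,
\begin{equation}\label{eq:path}
\dist(v,F\cup D)\le\dist(v,\eta^w)\qquad\text{for all }v\in\gamma.
\end{equation}
Let $y$ be the first point of $\gamma$ with $\dist(y,D)\le\dist(y,F)$. It exists because $\gamma$ ends in $D$. Let $z$ be a point of $D$ closest to $y$, and choose $u\in U\cup\{0\}$ with $z\in\sfQ_u$. We now keep $\gamma$, $y$, $z$ and $u$ fixed and give $\eta_U$ an arbitrary value.

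If $v$ comes strictly before $y$ on $\gamma$, then \eqref{eq:path} reads $\dist(v,F)\le\dist(v,\eta^w)$, so $v$ is $\sfO$-black. At $y$, it reads $\|y-z\|\le\dist(y,\eta^w)$. Every point $v$ of the segment $[y,z]$ therefore satisfies
\[
\|v-z\|=\|y-z\|-\|y-v\|\le\dist(y,\eta^w)-\|y-v\|\le\dist(v,\eta^w),
\]
and is $\sfQ_u$-black. Following $\gamma$ up to $y$ and then the segment shows that $g_u=1$. This holds for every $\eta_U$ while $g_0$ is not constant, so $u\ne0$ and thus $u\in U$.
\end{proof}

\begin{remark}\label{rem:pc}
For completeness, here is why $p_c>0$. Take $n$ large and $p=n^{-3d}$. Except with probability $O(n^{-4d})$, at most one black nucleus lies outside $\sfO_n$. In that case, any path from $\sfQ_0$ to $\sfO_n$ contains a point at distance at least $n/6$ from $\eta^b\cup\sfQ_0\cup\sfO_n$: take a point of the path of sup-norm $n/3$ and one of sup-norm $2n/3$, and keep the one farther from that nucleus. So if $A_n$ occurs, some point of $[-n,n]^d$ is at distance at least $n/6$ from $\eta^w$. Tiling $[-n,n]^d$ by a bounded number of cubes of diameter less than $n/6$ shows that this has probability $O(e^{-cn^d})$. Thus $a_n(p)=o(p)$. Lemma~\ref{lem:iteration} with $q=p/2$ and Lemma~\ref{lem:compare} then give $\theta(p/2)=0$.
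\end{remark}

\section{Proof of Lemma~\ref{lem:iteration}}\label{sec:iteration}

For $n\ge m$ we have $a_n\le a_m(p)<\frac12$ on $(0,p]$, so \eqref{eq:main} gives $a_{2n}\le(a_n^2)'$ there. Integrating, and using that $a_{2n}$ is non-decreasing, we get
\begin{equation}\label{eq:square}
(t-s)\,a_{2n}(s)\le a_n(t)^2\qquad\text{for }0<s<t\le p.
\end{equation}
Set $\delta_k:=2^{-k}(p-q)$ and $\rho_k:=4a_{2^km}(q+\delta_k)/\delta_k$, so that $\rho_0=\rho$. By \eqref{eq:square} with $n=2^km$, $s=q+\delta_{k+1}$ and $t=q+\delta_k$,
\[
\rho_{k+1}\le\frac{4\,a_{2^km}(q+\delta_k)^2}{\delta_{k+1}^2}=\rho_k^2.
\]
Hence $a_{2^km}(q)\le\rho_k\le\rho^{2^k}$ for all $k\ge0$. Given $n\ge m$, choose $k$ with $2^km\le n<2^{k+1}m$. Then $a_n(q)\le\rho^{2^k}\le\rho^{\,n/(2m)}$. \qed

\end{document}
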